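\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{\bf Spacecraft Doppler tracking free of troposphere and clock noise:\\
gravitational wave searches with two cross-linked spacecraft}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recording the up- and down-link Doppler data of a spacecraft separately
allows one to cancel either the noise of the troposphere and ground antenna
or that of the onboard clock. Except at isolated frequencies it does not
allow both, however many spacecraft are tracked. We show that a microwave
link between two spacecraft removes this limitation. The six one-way data
then admit a unique combination that cancels the troposphere, the ground
antennas, and all three clocks. Fewer links do not suffice, and for any
non-degenerate triangle the gravitational wave response survives at every
frequency. We then compute the sensitivity for three fixed arms of $5.5$ AU.
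We use the noise spectra and plasma calibration assumed by Tinto, Dick,
Prestage and Armstrong, and we require each transmitter to be monitored by
the local digital receiver. The forty-day strain sensitivity is better than
$7\times10^{-18}$ at \emph{every} frequency between $10^{-4}$ and $10^{-2}$
Hz, and better than $2.4\times10^{-18}$ between $0.3$ and $1$ mHz. Those
authors obtained $2.0\times10^{-17}$ over the same band, and
$7\times10^{-18}$ only at isolated frequencies. Our figures do not depend on
the stability of the onboard clocks, on tropospheric calibration, or on the
stiffness of the ground antennas.
\end{abstract}

\maketitle

\section{Introduction}

A gravitational wave crossing the radio link between the Earth and a distant
spacecraft shifts the received frequency \cite{EW}. Searches for this effect
in the milliHertz band reached their best sensitivity with CASSINI
\cite{Cassini,LRR}. Once the interplanetary plasma had been calibrated with
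a multi-frequency link \cite{BCI}, the largest noises left were the
mechanical motion of the ground antenna and the troposphere.

Two remedies are known. A second, receive-only station can replace these
noises by those of a better antenna at a better site \cite{A08}.
Alternatively, one-way data recorded at both ends of the link
\cite{VL,Piran} can be combined to cancel them exactly \cite{T96}, at the
price of admitting the noise of the onboard clock. Tinto, Dick, Prestage and
Armstrong \cite{TDPA} (hereafter TDPA) optimized the second method for a
mercury-ion clock. For forty days of tracking at $5.5$ AU they quote a
broad-band sensitivity of $2.0\times10^{-17}$. This improves to about
$7\times10^{-18}$ at the ``xylophone'' frequencies, where the clock drops
out.

Later projections have relied on better components or on leaving the Earth
altogether. Reaching $10^{-17}$ with two-way tracking calls for a tenfold
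reduction of the tropospheric noise and a twentyfold reduction of the
antenna noise \cite{LRR}. Forecasts for a Uranus mission rescale the CASSINI
spectrum by an assumed factor \cite{Zwick}. Single-arm designs, whether
anchored to the Earth or not, are limited by their flight clocks
\cite{MM,NIAC,Clocks}. Designs that cancel the clocks by time-delay
interferometry (TDI) \cite{TDI} use three spacecraft \cite{MM}.

Here we show that two spacecraft and one ground site are necessary and
sufficient for canceling the terrestrial noises and all the clocks together.
The underlying ideas come from laser interferometry. Displacement and timing
noises can both be canceled when the measurements outnumber them \cite{KC},
and TDI combinations insensitive to selected test masses have been proposed
for rejecting glitches in LISA and Taiji \cite{GRS}. The troposphere enters
Doppler data as a test-mass displacement does, so the combination $Z$ below
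is of this type. Our contribution is to determine which tracking networks
admit such combinations, to show that no frequency is lost, and to bound the
resulting sensitivity over the whole band. The comparison throughout is with
Earth-based Doppler tracking; a dedicated interferometer such as LISA will
be far more sensitive.

In Section \ref{SecII} we classify the combinations that cancel the
troposphere and the onboard clocks. In Section \ref{SecIII} we derive their
signal and noise powers, and compare their sensitivity with a lower bound
valid for any linear processing of single-spacecraft data. Section
\ref{SecIV} contains our conclusions. The noise spectra, the estimates of
the sky averages, and the treatment of moving spacecraft are collected in
the Appendix. All numbers are evaluations of the formulas given; no
simulation is used.

\section{The Cross-Linked Doppler Observables}
\label{SecII}

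Let body $0$ be the ground site and bodies $j=1,2,\dots$ the spacecraft,
with fixed positions ${\bf R}_a$ (the speed of light is $1$). The site has
one clock, and one antenna for each spacecraft. Each spacecraft carries an
oscillator and, as in TDPA, a digital receiver. Let $y_{ab}$ be the Fourier
transform of the relative frequency fluctuation measured at $a$ on the
signal sent by $b$. With $\omega=2\pi f$ and $D_{ab}=e^{-i\omega L_{ab}}$,
the model of TDPA reads
\begin{equation}
y_{ab}=y^h_{ab}+D_{ab}C_b-C_a+B_{ab}+D_{ab}B_{ba}+n_{ab}\ .
\label{model}
\end{equation}
Here $y^h_{ab}$ is the gravitational wave signal, $C_a$ is the noise of
clock $a$, and $n_{ab}$ is the receiver noise. The term $B_{ab}$ is a
disturbance located at $a$, on the line of sight to $b$, that affects
transmission and reception alike. On a spacecraft it is the buffeting. On
the ground, $B_{0j}\equiv T_j$ is the noise of the troposphere, ionosphere
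and antenna. We assume no relation between different $T_j$.

Two noises are absent from Eq.~(\ref{model}). As in TDPA, the plasma is
taken to be calibrated out. The transmitter noise is removed by one addition
to their hardware: a sample of each amplifier's output is fed to a channel
of the local receiver. That channel records the amplifier's fluctuation
relative to the local clock, which is then delayed and subtracted from the
distant measurement. Imperfections in either calibration add to $n_{ab}$,
and are discussed in the Appendix.

Write $\theta_j=\omega L_{0j}$, $c_j=\cos\theta_j$ and $s_j=\sin\theta_j$.
Up to a factor, the only combination of $y_{j0}$ and $y_{0j}$ that cancels
$T_j$ is \cite{T96}
\begin{equation}
x_j\equiv e^{i\theta_j}y_{j0}-y_{0j}=2C_0-2c_jC_j+2is_jB_{j0}+\dots\ ,
\label{x}
\end{equation}
where the dots stand for signal and receiver noise. The only one that
cancels $C_j$ is the synthesized two-way measurement
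\begin{equation}
y_j\equiv e^{i\theta_j}y_{0j}+y_{j0}=-2is_jC_0+2c_jT_j+2B_{j0}+\dots\ .
\label{y}
\end{equation}
When $c_j\neq0$ the pair $(x_j,y_j)$ is equivalent to the original pair of
data. Any signal in it can then be reproduced exactly by a suitable $C_j$
and $T_j$. Away from the xylophone frequencies $c_j=0$, therefore, no
processing of Earth--spacecraft links can eliminate both noises and retain a
signal, whatever the number of spacecraft.

Suppose now that spacecraft $k$ also receives the signal of spacecraft $j$.
Equations (\ref{model}) and (\ref{x}) show that
\begin{equation}
U_{kj}\equiv 2c_jc_k\,y_{kj}+D_{kj}c_k\,x_j-c_j\,x_k
\label{U}
\end{equation}
contains no $T$ and no onboard clock. The ground clock enters it with the
coefficient $2(D_{kj}c_k-c_j)$. Conversely, take any combination free of the
$T$'s and of the onboard clocks, at a frequency where no $c_j$ vanishes.
Subtracting multiples of the $U_{kj}$ removes its cross-link terms, and the
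remainder is zero by the previous paragraph. \emph{The $U_{kj}$, one for
each one-way cross-link, are thus a basis for all such combinations.}

With two cross-links we can cancel the ground clock as well. Consider two
spacecraft exchanging signals over a third arm, with
$\theta_3=\omega L_{12}$, and form
\begin{equation}
w_1\equiv e^{i\theta_3}y_{12}+y_{21}=-2is_3C_1+2c_3B_{12}+2B_{21}+\dots\ .
\label{w}
\end{equation}
Define $w_2$ by exchanging $1$ and $2$. Substitution of Eqs.~(\ref{x}) and
(\ref{w}) shows that
\begin{equation}
Z\equiv is_3\,(x_1-x_2)-c_1w_1+c_2w_2
\label{Z}
\end{equation}
is independent of $T_1$, $T_2$, $C_0$, $C_1$ and $C_2$. In the time domain
it is a finite sum of time-shifted data.

For $s_3\ne0$ this combination is unique up to a factor. Canceling the $T_j$
forces the ground links to appear through $x_1$ and $x_2$, and canceling
$C_0$ forces them to appear as $x_1-x_2$. The coefficients of $y_{12}$ and
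$y_{21}$ are then fixed by canceling $C_1$ and $C_2$, a linear system with
determinant $1-D_{12}^2\neq0$. These two coefficients both have squared
modulus
\begin{equation}
W=c_1^2+c_2^2-2c_1c_2c_3\ ,
\end{equation}
while the other four have squared modulus $s_3^2$. Except at isolated
frequencies none of them vanishes. Hence \emph{two spacecraft and all six
links are needed} for a broad-band cancellation of these noises from a
single site.

Our reference configuration is the equilateral triangle, with
$\theta_j=\theta=\omega L$, $c=\cos\theta$ and $s=\sin\theta$. It is roughly
that of a spacecraft near Jupiter and one near the Trojan asteroids. A
convenient basis in place of $U_{12},U_{21}$ is
\begin{eqnarray}
Z_-&=&\cos(\theta/2)\,(x_1-x_2)-c\,e^{i\theta/2}(y_{12}-y_{21})\ ,
\label{Zm}\\
Z_+&=&-i\sin(\theta/2)\,(x_1+x_2)+c\,e^{i\theta/2}(y_{12}+y_{21})\ .
\label{Zp}
\end{eqnarray}
The first is $Z/[2i\sin(\theta/2)]$. The second cancels the $T_j$ and the
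onboard clocks, and retains the term $-4i\sin(\theta/2)\,C_0$.

\section{Gravitational Wave Sensitivities}
\label{SecIII}

We use the definition of TDPA. The sensitivity of a combination with noise
spectrum $S$ is
\begin{equation}
\Sigma=\sqrt{S\,\Delta f/q}\ ,\qquad
\Delta f=(40\ {\rm days})^{-1}=2.894\times10^{-7}\ {\rm Hz}\ .
\end{equation}
Here $q$ is the squared response to a wave of unit amplitude, summed over
the two linear polarizations and averaged over the sky. We denote this
operation by $\langle\cdot\rangle$. For $x_j$ and $y_j$ it gives \cite{TDPA}
\begin{equation}
q_x=\frac43+\frac23c^2-\frac{2s^2}{\theta^2}\ ,\qquad
q_y=1-\frac{\cos2\theta}{3}-\frac{3+\cos2\theta}{\theta^2}
+\frac{2\sin2\theta}{\theta^3}\ .
\label{qxy}
\end{equation}

\subsection{Signal Averaged Power}

Consider a wave with direction ${\bf k}$ and polarization tensor ${\bf h}$.
Let ${\bf e}_{ab}$ be the unit vector from $a$ to $b$, and set
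$\mu_{ab}={\bf k}\cdot{\bf e}_{ab}$,
$h_{ab}={\bf e}_{ab}\cdot{\bf h}\cdot{\bf e}_{ab}/(1-\mu_{ab}^2)$ and
$\phi_a=e^{-i\omega{\bf k}\cdot{\bf R}_a}$. The one-way response is \cite{EW}
\begin{equation}
y^h_{ab}=\tfrac12(1+\mu_{ba})\,h_{ab}\,(D_{ab}\phi_b-\phi_a)\ .
\label{resp}
\end{equation}
Comparison with Eq.~(\ref{model}) shows that, on the arm $ab$, the wave acts
as a clock noise $C_a=h_{ab}\phi_a/2$ together with a disturbance
$B_{ab}=\mu_{ab}h_{ab}\phi_a/2$. Unlike a true clock noise, the first term
differs between the two arms that meet at $a$. This is why it survives in
$Z$.

Label the $h$'s by their arms, and define
\begin{equation}
p_j=-s_js_3\ ,\qquad r_1=c_2-c_1c_3\ ,\qquad r_2=c_1-c_2c_3\ ,
\end{equation}
so that $W=r_j^2+s_3^2c_j^2$ for $j=1,2$. Equations (\ref{x}), (\ref{w}) and
(\ref{Z}) give $Z^h=V_0\phi_0+V_1\phi_1-V_2\phi_2$, with
\begin{equation}
V_0=is_3(h_1-h_2)\ ,\qquad
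V_j=-is_3c_j(h_j-h_3)+p_j\mu_{j0}h_j+r_j\mu_{jk}h_3\ ,
\end{equation}
where $k$ denotes the other spacecraft.

For two directions at an angle $\gamma$, the Hellings--Downs integral
\cite{HD} is
\begin{equation}
\tfrac14\langle(1+\mu)h\,(1+\mu')h'\rangle=\chi(\gamma)
=\tfrac13-\tfrac16\xi+\xi\ln\xi\ ,\qquad \xi=\sin^2(\gamma/2)\ .
\end{equation}
Taking its even and odd parts under reversal of each direction, we find
$\langle(h-h')^2\rangle=H$ and $\langle\mu h\,\mu'h'\rangle=\rho/3$, where
\begin{equation}
H=-4[\xi\ln\xi+(1-\xi)\ln(1-\xi)]\ ,\quad
\rho=1-2\xi+6[\xi\ln\xi-(1-\xi)\ln(1-\xi)]\ .
\end{equation}
The function $\rho$ equals $\pm1$ at $\gamma=0,\pi$. Its only interior
extrema are $\mp0.285$, at $\xi(1-\xi)=e^{-5/3}$. Thus $H>0$ and $|\rho|<1$
for $0<\gamma<\pi$. Evaluating both at the angles of the triangle, we obtain
\begin{equation}
q_Z^\infty\equiv\sum_a\langle|V_a|^2\rangle
=s_3^2H_0+\sum_{j=1,2}\left[s_3^2c_j^2H_j
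+\tfrac13\left(p_j^2+r_j^2+2\rho_jp_jr_j\right)\right]\ .
\label{qinf}
\end{equation}
This is the high-frequency limit of $q_Z$. Indeed, the cross terms between
different vertices involve finitely many Fourier integrals of fixed bounded
functions, which tend to zero by the Riemann--Lebesgue lemma. Their
coefficients are bounded by a constant times $q_Z^\infty$.

The response is in fact nonzero at every frequency. Suppose $q_Z=0$, so that
$Z^h$ vanishes for all ${\bf k}$ and both polarizations. Let ${\bf k}$ run,
with angle $\varphi$, over a great circle on whose plane the three bodies
have distinct projections. Take the polarization axes tangent and normal to
the circle. The $V_a$ are then rational functions of $\zeta=e^{i\varphi}$,
and $\phi_a=\exp(\lambda_a\zeta+\lambda_a'/\zeta)$ with distinct
$\lambda_a$. The identity $Z^h=0$ continues to complex $\zeta$. Exponentials
$e^{\lambda\zeta}$ with distinct $\lambda$ are linearly independent over the
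functions meromorphic at infinity, so each $V_a$ vanishes on the circle.

Such circles cover almost all the sky, and therefore $q_Z^\infty=0$. For a
non-degenerate triangle this requires $s_3=W=0$, that is, all six
coefficients of $Z$ vanish. But when $s_3=0$ the combination $w_1$ is itself
free of the five noises \cite{T98}, and its response is
$2/3-4/\theta_3^2>0$. \emph{At every frequency, then, some combination
cancels the five noises and responds to gravitational waves.}

For the equilateral triangle we need the responses exactly. By symmetry they
involve only four averages,
\begin{equation}
\Gamma_1=\langle|y^h_{01}|^2\rangle,\quad
\Gamma_2=\langle y^h_{01}y^{h*}_{10}\rangle,\quad
\Gamma_3=\langle y^h_{01}y^{h*}_{02}\rangle
=\langle y^h_{10}y^{h*}_{20}\rangle,\quad
\Gamma_4=\langle y^h_{10}y^{h*}_{02}\rangle,
\end{equation}
whose known closed forms are given in the Appendix. Put
$\alpha=y^h_{10}\pm y^h_{20}$, $\beta=y^h_{01}\pm y^h_{02}$ and
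$\eta=y^h_{12}\pm y^h_{21}$. Then
\begin{gather*}
\langle|\alpha|^2\rangle=\langle|\beta|^2\rangle=2(\Gamma_1\pm\Gamma_3),
\qquad \langle|\eta|^2\rangle=2(\Gamma_1\pm\Gamma_2),\\
\langle\alpha\beta^*\rangle=2(\Gamma_2\pm\Gamma_4),\quad
\langle\alpha\eta^*\rangle=2(\Gamma_3\pm\Gamma_4^*),\quad
\langle\beta\eta^*\rangle=2(\Gamma_4\pm\Gamma_3).
\end{gather*}
Squaring Eqs.~(\ref{Zm}) and (\ref{Zp}) now gives
\begin{eqnarray}
q_-&=&2(1+c+c^2)\Gamma_1-2c(1+2c)\Gamma_2-2(1+c)(1+2c)\Gamma_3\nonumber\\
&&+\,6c(1+c)\,{\rm Re}\,\Gamma_4-2s(1-c)\,{\rm Im}\,\Gamma_4\ ,
\label{qm}\\
q_-+q_+&=&4(1+c^2)\Gamma_1-4c\Gamma_2-4c(1+2c)\Gamma_3
+4c\,{\rm Re}[(2+e^{i\theta})\Gamma_4]\ .
\label{qsum}
\end{eqnarray}
At high frequency $q_-$ approaches
\begin{equation}
q_-^\infty=1.458+1.648\,c+2.249\,c^2+1.393\,c^3\ ,
\end{equation}
which increases from $2/3$ at $c=-1$ to $6.748$ at $c=1$. In the Appendix we
prove
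\begin{eqnarray}
q_-&\ge&g(\theta)\,q_-^\infty\ ,\qquad
g(\theta)\equiv1-2.5/\theta-6.6/\theta^2\qquad(\theta\ge5)\ ,
\label{b1}\\
q_-+q_+&\ge&2.09+4.49\,c^2\qquad(\theta\ge51.8)\ .
\label{b2}
\end{eqnarray}

\subsection{Noise Spectra}

Let $N_x$ be the sum of the receiver noise spectra of an up-link and a
down-link, and $N_c$ that of a cross-link. Let $S_B$ be the spectrum of the
buffeting along any line of sight, and $S_{C_E}$ that of the ground clock.
We take the two spacecraft to be statistically identical and independent. We
allow any correlation between the two buffeting terms of the same
spacecraft.

The buffeting enters $Z$ as
$2(p_1B_{10}+r_1B_{12})-2(p_2B_{20}+r_2B_{21})$, so
\begin{equation}
S_Z\le2WN_c+2s_3^2N_x+4S_B\sum_j(|p_j|+|r_j|)^2\ .
\end{equation}
If no angle of the triangle is below $30^\circ$, then $H\ge0.98$ and
$|\rho|\le0.29$. Equation (\ref{qinf}) then shows that $q_Z^\infty$ is at
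least as large as each of
\[
\tfrac23(1-0.29^2)\,W\ ,\qquad 0.98\,s_3^2\ ,\qquad
\tfrac16(1-0.29)\sum_j(|p_j|+|r_j|)^2\ .
\]
Consequently
\begin{equation}
S_Z/q_Z^\infty\le3.3\,N_c+2.1\,N_x+34\,S_B\ ,
\label{general}
\end{equation}
whatever the three phases $\theta_j$. With the spectra of the Appendix, this
high-frequency bound corresponds to $\Sigma=2.3\times10^{-18}$ at $1$ mHz.
The method therefore does not rely on equal arms.\footnote{Closed forms for
the unequal-arm sky averages at finite frequency are given in
Ref.~\cite{Unequal}.}

For the equilateral triangle, Eqs.~(\ref{Zm}) and (\ref{Zp}) give
\begin{eqnarray}
S_-&\le&2c^2N_c+(1+c)N_x+4(1-c)(1+c+|c|)^2S_B\ ,
\label{Sm}\\
S_+&\le&2c^2N_c+(1-c)N_x+4(1+c)(1-c+|c|)^2S_B+8(1-c)S_{C_E}\ .
\label{Sp}
\end{eqnarray}
In both expressions the coefficient of $S_B$ is at most $8$. In particular,
\begin{equation}
S_-\le2N_c+2N_x+8S_B\ .
\label{Scrude}
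\end{equation}

\subsection{Optimal Sensitivity}

When data with uncorrelated noises are combined optimally, their squared
signal-to-noise ratios add \cite{PTLA,TDPA}. We first apply this to a single
spacecraft. Keep only the noises $T_1$ and $C_1$, with spectra $S_T$ and
$S_{C_S}$; dropping the other, independent noises can only improve the
optimum. By Eqs.~(\ref{x}) and (\ref{y}) the noises in $x_1$ and $y_1$ are
then uncorrelated. The optimal sensitivity of TDPA thus obeys
\begin{equation}
\Sigma_{\rm one}\ge
2|c|\left[\frac{\Delta f}{q_x/S_{C_S}+q_y/S_T}\right]^{1/2}\ .
\label{one}
\end{equation}
This holds even with perfect transmitters, receivers and ground clock. With
their spectra, the right-hand side exceeds $3.8\times10^{-17}$ wherever
$|c|=1$ in the band. Their $2.0\times10^{-17}$ is therefore a typical value
of an oscillating curve, whereas the figures we now derive bound the whole
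curve.

The noises in $Z_-$ and $Z_+$ are uncorrelated, since one is odd and the
other even under exchange of the spacecraft. Their optimal combination has
\begin{equation}
\Sigma=\left[\frac{\Delta f}{q_-/S_-+q_+/S_+}\right]^{1/2}\ .
\label{opt}
\end{equation}
We take $L=2750$ s, as in TDPA, so that $\theta=17.28\,(f/{\rm mHz})$. We
divide the band into five parts and use $Z_-$ alone in the first four.
Spectra are in Hz$^{-1}$.

(i) For $1.72\le\theta\le5$, the Appendix shows that
$\Sigma\le6.1\times10^{-18}$.

(ii) For $5\le\theta\le5\pi/2$ we have $c\ge0$, and Eq.~(\ref{b1}) gives
$q_-\ge0.34$. Equation (\ref{Scrude}) gives $S_-\le4.2\times10^{-30}$. Hence
$\Sigma\le1.9\times10^{-18}$.

(iii) For $\theta\ge5\pi/2$ we have
$S_-/q_-\le3(N_c+N_x)/g+12S_B/g$. The first term increases with $f$ and is
$1.52\times10^{-29}$ at $1$ mHz. The second decreases from
$3.2\times10^{-30}$. Hence $\Sigma\le2.4\times10^{-18}$ up to $1$ mHz.

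(iv) The same bound on $S_-/q_-$ equals $1.67\times10^{-29}$ at $1$ mHz, and
decreases with $f$ when divided by $f^2$. Above $1$ mHz we thus have
$\Sigma\le2.2\times10^{-18}(f/{\rm mHz})$, which is at most
$6.6\times10^{-18}$ up to $3$ mHz.

(v) From $3$ to $10$ mHz, both $S_-$ and $S_+$ are at most
$(8.4\,c^2+2.11)\times10^{-28}$. The ratio of this to the right-hand side of
Eq.~(\ref{b2}) is largest at $c^2=1$. Equation (\ref{opt}) then gives
$\Sigma\le6.8\times10^{-18}$.

Together these establish our main result:
\begin{equation}
\Sigma<7\times10^{-18}\quad(0.1\le f/{\rm mHz}\le10)\ ,\qquad
\Sigma\le2.4\times10^{-18}\quad(0.3\le f/{\rm mHz}\le1)\ .
\label{main}
\end{equation}
Table \ref{T1} compares the two configurations at equal frequencies. Near
$1$ mHz, at the frequencies where $|c|=1$, the gain is at least $24$ for
$c=-1$ and at least $60$ for $c=1$. Because Eq.~(\ref{one}) already assumes
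noiseless transmitters, the transmitter monitors alone could not produce
this gain.

\begin{table}
\caption{Upper bounds on the cross-linked sensitivity and lower bounds on
the single-spacecraft optimum, in units of $10^{-18}$. The former use $Z_-$
alone, with Eq.~(\ref{Sm}), except in the last row; there $Z_-$ alone gives
$19.2$. The bound (\ref{one}) is void at $1$ mHz, where $c=0$.}
\label{T1}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$f$ (mHz)&$\theta$&$q_-$&$\Sigma\le$&$\Sigma_{\rm one}\ge$\\ \hline
0.100&1.728&0.69&3.2&12\\
0.174&3&0.249&3.2&51\\
0.231&4&0.77&1.2&34\\
0.289&5&2.16&0.55&14\\
0.909&$5\pi$&0.650&1.9&46\\
1.00&$11\pi/2$&$\ge1.21$&0.32&--\\
1.09&$6\pi$&$\ge5.72$&0.72&45\\
3.09&$17\pi$&0.665&6.0&42\\
3.27&$18\pi$&$\ge6.43$&2.1&42\\
9.82&$54\pi$&$\ge6.64$&6.0&38\\
10.0&$55\pi$&0.667&6.8&38
\end{tabular}
\end{ruledtabular}
\end{table}

Part of the gain is available with only one deep-space probe. Let spacecraft
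$2$ be a satellite near the Earth that listens to the down-link of
spacecraft $1$, so that only $U_{21}$ can be formed. As $\theta_2\to0$ we
have $y^h_{21}\to y^h_{01}$ and $x_2^h\to0$. The signal in Eq.~(\ref{U})
then becomes $2c\,y^h_{01}+e^{-i\theta}x_1^h=y_1^h$, the ordinary two-way
response. The noise is
\begin{equation}
S_U=4s^2S_{C_E}+4c^2N_c+(1+c^2)(N_x+4S_B)\ .
\end{equation}
If the satellite has the same antenna and buffeting as the probe, the
sensitivity near $1$ mHz is about $3\times10^{-18}$ for all $c$. This is the
scheme of Ref.~\cite{A08} with the auxiliary antenna placed above the
atmosphere and its clock eliminated through $x_2$.

\section{Conclusions}
\label{SecIV}

We have shown that Earth--spacecraft links alone always leave either the
troposphere or the onboard clock in the data, except at isolated
frequencies. Each one-way link between two spacecraft supplies one
observable free of both, and a pair of such links removes the ground clock
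as well. In the reference configuration, the sensitivity that TDPA reach
only at the xylophone frequencies is exceeded throughout the two decades
from $10^{-4}$ to $10^{-2}$ Hz. Between $0.3$ and $1$ mHz our worst case is
eight times better than their broad-band figure.

The improvement requires additional hardware: a second spacecraft, a second
antenna on each spacecraft and on the ground, and a monitor on each
transmitter. Equation (\ref{main}) is a statement about the noise model of
TDPA, with fixed arms and forty days of data on all links. What remains in
the clock-free observable is thermal noise, spacecraft motion and
calibration residuals. The last two would have to be measured at the levels
given in the Appendix before the full gain could be claimed for a real
mission.

\section*{Appendix}
\setcounter{subsection}{0}

\subsection{Noise sources and their spectra}

We take the following one-sided spectra from the Appendix of TDPA
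(arXiv:0812.2581). They are in Hz$^{-1}$, with $f$ in Hz and
$10^{-4}\le f\le10^{-2}$:
\begin{gather}
S_{C_E}=6.2\,(10^{-28}f+10^{-33}f^{-1}+10^{-30})+1.3\times10^{-28}f^2\ ,
\nonumber\\
S_{C_S}=5.0\times10^{-27}\ ,\qquad S_T=2.8\times10^{-28}f^{-2/5}\ ,\\
S_B=5.0\times10^{-42}f^{-3}+10^{-31}\ ,\qquad
N_x=(6.3+0.72)\times10^{-27}f^2\ .\nonumber
\end{gather}

For the {\it cross-link} we assume their spacecraft equipment: a $10$ W
amplifier, a $4$ m antenna and a $400$ K receiver, at $5.5$ AU. Thermal
noise is proportional to the system temperature, and inversely proportional
to the transmitted power and to the two antenna areas. Scaling their up-link
($800$ W, $34$ m) gives
\begin{equation}
N_c=7.2\times10^{-28}\times80\times(34/4)^2f^2
\simeq4.2\times10^{-24}f^2\ .
\end{equation}
Scaling their down-link would give $2.6\times10^{-24}f^2$. We use the larger
value.

{\it Calibration residuals} can arise from the plasma, the transmitter
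monitors, the distribution of a clock to two antennas, or any
non-reciprocity of the $T_j$. An independent residual of spectrum $S_r$ on
each link adds $2(1+c+c^2)S_r\le3q_-^\infty S_r$ to $S_-$. For $\theta\ge5$
it therefore adds at most $3S_r\Delta f/g$ to the squared sensitivity of
$Z_-$. For $g\simeq1$, a residual $S_r=10^{-30}$ contributes at most
$10^{-18}$ in quadrature.

A CASSINI-class plasma calibration is thought to be capable of an Allan
deviation of $10^{-16}$ at $1000$ s \cite{LRR}. Treated as white noise,
$S_r=2\times10^{-29}$, it would contribute up to about $4\times10^{-18}$.
The transmitter monitors are essential, since the uncalibrated transmitter
spectrum of TDPA is $6\times10^{-28}$ at $1$ mHz.

The {\it buffeting} spectrum of TDPA is lower than the Allan deviation of
$2\times10^{-16}$ listed for CASSINI in Ref.~\cite{LRR}. If the latter is
treated as white noise, the sensitivity of $Z_-$ near $1$ mHz degrades to
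$1.7\times10^{-17}$ at $c=-1$. It is unchanged at $c=1$, where the buffeting
cancels.

\subsection{Sky averages and their bounds}

The equal-arm averages were obtained in closed form in Ref.~\cite{Wang}. In
our normalization, with $z=e^{i\theta}$ and $G={\rm Ci}+i\,{\rm Si}$, they
are
\begin{eqnarray}
\Gamma_1&=&\frac23-\frac1{\theta^2}+\frac{\sin2\theta}{2\theta^3}\ ,\qquad
\Gamma_2=-\frac c3+\frac{s-\theta c}{\theta^3}\ ,\nonumber\\
4\Gamma_3&=&\frac76-\ln4+\frac{11s-4\sin2\theta}{4\theta}
-\frac{10+5c-2\cos2\theta}{4\theta^2}\nonumber\\
&&+\,\frac{5s+4\sin2\theta}{4\theta^3}
+2\,[{\rm Ci}(2\theta)-{\rm Ci}(\theta)]\ ,\label{Gam}\\
\frac43z\Gamma_4&=&\ln\frac43-\frac5{18}+i\,\frac{5z-8z^2+3z^3}{8\theta}
-\frac{4+9z+12z^2+z^3}{24\theta^2}\nonumber\\
&&+\,i\,\frac{8+5z-8z^2-5z^3}{24\theta^3}
+G(3\theta)-2G(2\theta)+G(\theta)\ .\nonumber
\end{eqnarray}
As direct integration confirms, the last two can be written as
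\begin{equation}
\Gamma_3=\chi(\tfrac\pi3)+\int_0^2u(t)\cos(t\theta)\,dt\ ,\qquad
\Gamma_4=-\chi(\tfrac{2\pi}3)\,e^{-i\theta}
+\int_0^3v(t)\,e^{i(t-1)\theta}dt\ ,
\label{rep}
\end{equation}
where $\chi(\pi/3)=-0.05491$, $\chi(2\pi/3)=-0.00743$, and
\[
\begin{array}{c|c|c}
 &u(t)&v(t)\\ \hline
0<t<1&(-5+20t-9t^2)/32&t(1-t)/8\\
1<t<2&-(2-t)^2(t-1)/(8t)&(7+36t-13t^2)/64-3/(4t)\\
2<t<3&0&(-57+28t-5t^2)/64+3/(4t)
\end{array}
\]

{\it High frequencies.} The successive extreme values of $u$ are $-5/32$,
$6/32$, $-0.0142$ and $0$. Those of $v$ are $0$, $1/32$, $-9/32$, $0.0501$,
$-1/32$ and $0$. Their total variations on $t>0$, jumps included, are
therefore below $0.56$ and $0.79$. One integration by parts bounds the two
integrals in Eq.~(\ref{rep}) by $0.56/\theta$ and $0.79/\theta$. For
$\theta\ge5$, moreover, $|\Gamma_1-2/3|$ and $|\Gamma_2+c/3|$ are at most
$1.1/\theta^2$.

Equation (\ref{b1}) now follows from Eq.~(\ref{qm}) and two inequalities in
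the single variable $c\in[-1,1]$:
\begin{gather*}
2(1+c+c^2)+2|c(1+2c)|\le6\,q_-^\infty\ ,\\
1.12\,(1+c)|1+2c|+0.79\sqrt{36c^2(1+c)^2+4(1-c)^3(1+c)}\le2.5\,q_-^\infty\ .
\end{gather*}
The first holds term by term for $c\ge0$, and its left side is at most $4$
for $c\le0$. In the second, the ratio of the left side to $q_-^\infty$ has
its largest values, $2.49$ and $2.45$, near $c=-0.66$ and $c=0.8$.

The limit of Eq.~(\ref{qsum}) is $8/3+0.249c+4.499c^2$. The coefficients of
$\Gamma_3$ and $\Gamma_4$ there each have modulus at most $12$, and the
moduli of those of $\Gamma_1$ and $\Gamma_2$ sum to at most $12$. The error
is thus at most $16.2/\theta+13.2/\theta^2$. This is below $0.32$ for
$\theta\ge51.8$, which proves Eq.~(\ref{b2}).

{\it Low frequencies.} Equation (\ref{Gam}) gives the values
\[
\begin{array}{c|ccccc}
\theta&1&2&3&4&5\\ \hline
\Gamma_3&-0.017&-0.062&-0.116&-0.142&-0.123\\
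{\rm Re}\,\Gamma_4&-0.016&-0.057&-0.085&-0.068&-0.036\\
{\rm Im}\,\Gamma_4&0.000&-0.009&-0.036&-0.056&-0.046
\end{array}
\]
From Eq.~(\ref{rep}), $|\Gamma_3''|\le\int t^2|u|\,dt<0.064$ and
$|\Gamma_4''|\le0.0075+\int(t-1)^2|v|\,dt<0.075$. Linear interpolation of
each row is therefore accurate to $0.01$, rounding included.

Put $d=\Gamma_1-\Gamma_2$ and $E={\rm Re}\,\Gamma_4-\Gamma_3$. Then
Eq.~(\ref{qm}) reads
\[
q_-=2s^2(\Gamma_1-\Gamma_3)+6c(1+c)E+2c(1+2c)\,d
-2s(1-c)\,{\rm Im}\,\Gamma_4\ .
\]
For $c\le0$ we have $2|c|(1+c)\le s^2$. On the part of $[1.72,5]$ where
$c>0$ we have $E>0$. The first two terms are therefore at least $As^2$, with
$A=2(\Gamma_1-\Gamma_3)-3|E|$. We also use $|2s(1-c)|\le2.6$ and
$2c(1+2c)\ge\max(-\frac14,\,2-4s^2)$. The elementary functions $\Gamma_1$
and $d$ are positive and increasing on $[1.72,5]$, with $d=0.0519$, $0.1307$
and $0.738$ at $\theta=2.6$, $\pi$ and $5$. These facts give
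\[
\begin{array}{c|c|l|c}
\theta&A\ge&\qquad\qquad q_-\ge&10^{18}\,\Sigma\le\\ \hline
{[1.72,2.1]}&0.59&0.745A-0.013-0.011\ \ge\ 0.41&5.5\\
{[2.1,2.6]}&0.77&0.265A\ \ge\ 0.20&5.9\\
{[2.6,\pi]}&0.97&As^2+0.051(2-4s^2)\ \ge\ 0.10&6.1\\
{[\pi,4]}&1.06&As^2+0.13(2-4s^2)-0.264|s|\ \ge\ 0.22&3.3\\
{[4,5]}&1.12&0.572A-0.185-0.172\ \ge\ 0.28&2.3
\end{array}
\]
Terms omitted from a row are non-negative on that interval. The last column
uses Eq.~(\ref{Scrude}), with $S_B$ taken at the lower end of the interval
and the receiver noises at the upper end.

\subsection{Moving spacecraft}

When the arms change, the delays become non-commuting operators
\cite{Moving}. We work with phase data, for which
$D_{ab}C(t)=C(t-L_{ab}(t))$. Then $x_j=D_{j0}^{-1}y_{j0}-y_{0j}$ still
cancels $T_j$ exactly. Its clock terms are $2C_0-P_jC_j$, where
$P_j=D_{j0}^{-1}+D_{0j}$. Define
\[
m=x_1-x_2+P_2\,y_{21}\ ,\qquad w=y_{12}+D_{12}\,y_{21}\ .
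\]
Both are exactly free of $T_1$, $T_2$, $C_0$ and $C_2$. They contain $C_1$
as $FC_1$ and $QC_1$ respectively, with $F=P_2D_{21}-P_1$ and
$Q=D_{12}D_{21}-1$. For any $n\ge1$, consider
\begin{equation}
Z_n=Q^nm+\sum_{l=1}^n(-1)^l\binom nl\,Q^{n-l}FQ^{l-1}w\ .
\end{equation}
By the binomial formula for commutators, $C_1$ enters $Z_n$ only through the
$n$-fold commutator $[Q,[Q,\dots[Q,F]]]$. For fixed arms,
$Z_n=-2D_{12}Q^{n-1}Z$, which has the sensitivity of $Z$ wherever
$s_3\ne0$. Replacing $(m,F)$ by $(x_1,-P_1)$ gives the second observable,
which retains $C_0$.

The operator $F$ is a signed sum of four time shifts. For $n=2$, each of
them leaves a second difference $C_1(\tau_0)-2C_1(\tau_1)+C_1(\tau_2)$.
Suppose $|\tau_1-\tau_0|\le\delta$ and $|\tau_0-2\tau_1+\tau_2|\le\epsilon$.
A Fourier component of $C_1$ then leaks into $Z_2$ with relative amplitude
at most $4(\omega^2\delta^2+\omega\epsilon)$.

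The rest is an order-of-magnitude estimate. Range rates of $30$ km/s give
$\delta\lesssim2$ s, and the Earth's rotation gives
$\epsilon\lesssim10^{-2}$ s. For a quartz oscillator with spectrum
$10^{-26}/f$, the leakage is then about $8\times10^{-30}$ at $1$ mHz and
$4\times10^{-27}$ at $10$ mHz. The cross-link noise in $Z_2$ at these
frequencies is $1.3\times10^{-28}s_3^2W$ and $1.3\times10^{-26}s_3^2W$. A
quartz oscillator should thus be adequate except near the zeros of $s_3^2W$.
The mercury-ion clock of TDPA would lower the leakage spectrum by a further
factor of $200$ or more.

\end{document}
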